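# Ground states of the Schrödinger–Poisson system for doping profiles of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nonlinear Schrödinger–Poisson system in $\mathbb R^3$ with exponent $2<p<5$ has a ground state for every doping profile in $L^{6/5}$ with positive, possibly infinite, total charge. This removes the smallness and differentiability assumptions from a theorem of Colin and Watanabe, and allows the profile to change sign. The main step is to show that all Cerami sequences are bounded, including for $2<p<3$, without any condition on derivatives of the potential.

## 1. Introduction

Let $\omega,e>0$ and $\rho\in L^{6/5}(\mathbb R^3,\mathbb R)$. We study
$$
-\Delta u+\omega u+e\phi u=|u|^{p-1}u,\qquad -\Delta\phi=\tfrac e2(|u|^2-\rho)\qquad\text{in }\mathbb R^3. \tag{1.1}
$$
We regard $H=H^1(\mathbb R^3,\mathbb C)$ as a real Hilbert space with $\|u\|^2=\int(|\nabla u|^2+\omega|u|^2)$. Put
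$$
q=p+1,\quad \kappa=\frac{e^2}{8\pi},\quad \phi_u=\frac1{|x|}*|u|^2,\quad D(u)=\int\phi_u|u|^2,\quad V=\frac{\kappa}{|x|}*\rho\in L^6 .
$$
Up to an additive constant, the action of (1.1) is
$$
I(u)=I_\infty(u)-\frac12\int V|u|^2,\qquad I_\infty(u)=\frac12\|u\|^2+\frac\kappa4D(u)-\frac1q\|u\|_q^q .
$$
A *ground state* is a nonzero critical point of $I$ with least action among all nonzero critical points.

### Previous results

For $\rho=0$ and $2<p<5$, Ruiz [R] found positive solutions and Azzollini and Pomponio [AP] found ground states. Colin and Watanabe [CW, Theorem 1.1] proved that a ground state exists if $2<p<5$, $0\le\rho\in L^s_{\rm loc}$ for some $s>3$, $\rho\not\equiv0$, and
$$
e^2\big(\|\rho\|_{6/5}+\|x\cdot\nabla\rho\|_{6/5}+\|x\cdot(D^2\rho\,x)\|_{6/5}\big)\quad\text{is sufficiently small.}
$$
In that regime ground states are real up to a phase. They also treated characteristic functions of smooth domains, under a smallness condition involving the mean curvature. They asked what happens for large $\rho$, and in particular whether nonexistence can occur. Sign-changing profiles were also left open [CW, Remark 4.2]. The later paper [HHZ] adds a coercive potential and takes $3<p<5$, but still requires $\rho$ to be small and nonnegative.

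Results for general external potentials do not answer these questions. For $2<p\le3$, the ground state theorems of [ZZ, TC] require a positive Schrödinger operator and conditions on $x\cdot\nabla V$. For large doping, $-\Delta+\omega-V$ is indefinite. Liu and Mosconi [LM] obtain a nontrivial solution for indefinite operators, but need a coercive potential and conditions on $x\cdot\nabla V$. They point out that for $2<p\le 3$ the boundedness of Palais–Smale sequences is the main obstacle, even for constant potentials.

### New results

**Theorem 1.** *Let $2<p<5$ and $\omega,e>0$. Let $\rho\in L^{6/5}(\mathbb R^3)$ satisfy*
$$
\int\rho_-<\int\rho_+\le\infty. \tag{1.2}
$$
*Then (1.1) has a ground state. In particular, it has one for every nonzero $\rho\ge0$ in $L^{6/5}$.*

*If moreover $\|\rho\|_{6/5}$ is below a threshold depending only on $p,\omega,e$, then every ground state is a constant multiple of a positive function.*

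Thus large doping never causes nonexistence. For example, $\rho$ may be any positive multiple of the characteristic function of any set of finite positive measure. We make no claim about the phase of ground states for large doping.

The main ingredient is the following bound, which holds for arbitrary potentials in $L^6$.

**Theorem 2.** *Let $2<p<5$, let $V_n\to V$ in $L^6(\mathbb R^3,\mathbb R)$, and let $I_n$ be the functional with potential $V_n$. A sequence $(u_n)\subset H$ is bounded in each of the following cases:*

1. *$I_n(u_n)$ is bounded and $(1+\|u_n\|)\|I_n'(u_n)\|\to0$;*
2. *$I_n'(u_n)=0$ and $\sup_n I_n(u_n)<\infty$.*

For $2<p<3$, case 1 appears to be new even when $V_n=0$. It concerns Cerami sequences, which suffice for deformation arguments. We do not settle the question for general Palais–Smale sequences.

**The condition $p>2$ in Theorem 1 is sharp.** This follows from an argument in [R]. Testing the Poisson equation for $\phi_u$ with $|u|$ gives $e\int|u|^3\le\frac12\|\nabla u\|_2^2+\kappa D(u)$. If $e^2\|\rho\|_{6/5}$ is small, then $\int V|u|^2\le\frac12\|u\|^2$, so every solution satisfies
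$$
\int|u|^{p+1}\ge\int\Big(\frac\omega2|u|^2+e|u|^3\Big).
$$
For $1<p\le2$ and large $e$, this forces $u=0$.

## 2. Standard facts

Substitute $u(x)=\lambda^{2/(p-1)}\tilde u(\lambda x)$ and $\rho(x)=\lambda^{4/(p-1)}\tilde\rho(\lambda x)$, where $\lambda^{4(p-2)/(p-1)}=\kappa$. This changes $\omega$, preserves (1.2), and lets us assume from now on that $\kappa=1$.

We use the inequalities $\||x|^{-1}*g\|_6\le C\|g\|_{6/5}$ and $\|\phi_u\|_6\le CD(u)^{1/2}$. Multiplication by $V\in L^6$ is compact from $H$ to $H^*$, and $\nabla I$ is locally Lipschitz.

**The problem at infinity** ([R], [AP]). Put $u_t=t^2u(t\,\cdot)$. For $u\ne0$, the function $t\mapsto I_\infty(u_t)$ has a unique critical point in $(0,\infty)$, which is its maximum, and it tends to $-\infty$ as $t\to\infty$. If $I_\infty'(u)=0$, the maximum is at $t=1$, by the Nehari and Pohozaev identities. The number
$$
c_\infty=\inf_{0\ne u\in H^1(\mathbb R^3,\mathbb R)}\ \max_{t>0}I_\infty(u_t)
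$$
is positive and equals $I_\infty(w)$ for a real critical point $w$. By the usual comparison argument, $w$ decays exponentially. Every real $u$ with $I_\infty(u)=\max_tI_\infty(u_t)=c_\infty$ is a critical point.

Consequently, every nonzero complex critical point $v$ of $I_\infty$ satisfies
$$
I_\infty(v)=\max_tI_\infty(v_t)\ge\max_tI_\infty(|v|_t)\ge c_\infty. \tag{2.1}
$$

**Splitting.** Suppose $(u_n)$ is bounded and $I'(u_n)\to0$. Along a subsequence,
$$
u_n=u+\sum_{i=1}^lv^i(\cdot-y_n^i)+o(1)\ \text{ in }H,\qquad I(u_n)\to I(u)+\sum_{i=1}^lI_\infty(v^i), \tag{2.2}
$$
where $l\ge0$, $I'(u)=0$, and the $v^i$ are nonzero critical points of $I_\infty$.

This is the usual global compactness lemma, and its proof (see [ZZ]) applies here. If $u_n\rightharpoonup u$, the Brezis–Lieb lemma, its Coulomb version [ZZ, Lemma 2.2], and the compactness of $V$ give $I_\infty'(u_n-u)\to0$ and $I(u_n)=I(u)+I_\infty(u_n-u)+o(1)$. Lions' lemma then extracts the $v^i$ successively. The process stops because their norms are bounded below.

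## 3. Proof of Theorem 1, assuming Theorem 2

**Proposition 3.** *Under (1.2), $I$ has a nonzero real critical point with action less than $c_\infty$.*

*Proof.* We work in $H^1(\mathbb R^3,\mathbb R)$ and suppose that there is no such point.

**Step 1: a deformation.** Let $0<b<c_\infty$. We construct an odd continuous map
$$
\Phi:\{I\le b\}\to\{I<0\}\cup\{0\}
$$
that sends $\{I\le-1\}$ into $\{I\le-c_\infty-2\}$. This is a version of the second deformation lemma.

By Theorem 2, (2.1) and (2.2), for every $\tau>0$ the quantity $(1+\|v\|)\|\nabla I(v)\|$ has a positive lower bound on
$$
\{-c_\infty-2\le I\le b,\ \|v\|\ge\tau\}.
$$
If $0<I(u)\le b$, solve $\dot v=-\nabla I(v)/\|\nabla I(v)\|^2$ with $v(0)=u$. Then $I(v(t))=I(u)-t$, and the speed is at most $C_\tau(1+\|v\|)$ where $\|v\|\ge\tau$. So the solution exists for $t<I(u)$, and passing between the spheres of radii $\tau$ and $2\tau$ takes at least a time $t_\tau>0$. As $t\uparrow I(u)$, the trajectory therefore either tends to $0$, or stays away from $0$ and converges. Call the limit $\Phi_1(u)$, and put $\Phi_1(u)=u$ if $I(u)\le0$.

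Where $\Phi_1(u)\neq0$, the map $\Phi_1$ is continuous by continuous dependence on initial data. If $\Phi_1(u)=0$, trajectories starting near $u$ enter $\{\|v\|<\tau,\ I(v)<t_\tau\}$, and so end in $\{\|v\|\le2\tau\}$. Thus $\Phi_1$ is continuous everywhere.

To obtain $\Phi$, follow $\Phi_1$ by the flow of
$$
\dot v=-\frac{(1+\|v\|)^2\,\nabla I(v)}{1+(1+\|v\|)\|\nabla I(v)\|}
$$
for a sufficiently long fixed time.

**Step 2: adding a dimension.** We claim that for every $k\ge0$ there is an odd continuous map
$$
g:[-1,1]^k\to\{I<0\}\cup\{0\},\qquad I\circ g\le-c_\infty-2\ \text{ on the boundary}. \tag{3.1}
$$
For $k=0$ take $g=0$. Suppose $g$ is given for some $k$. Choose $L\ge2$ with $I_\infty(w_L)\le-2$. Define the odd continuous path $\Gamma(t)=\operatorname{sgn}(t)\,w_{L|t|}$ on $[-1,1]$.

Choose smooth functions $\chi_n,\tilde\chi_n\ge0$ with $\chi_n^2+\tilde\chi_n^2=1$ and gradients $O(n^{-2/3})$, such that $\chi_n=1$ for $|x|\le n^{2/3}/2$ and $\chi_n=0$ for $|x|\ge n^{2/3}$. Let $u$ range over a compact subset of $H$. The IMS localization formula, together with $D(\chi_nu)\le D(u)$ and $1-\chi_n^q\le\frac q2\tilde\chi_n^2$, gives
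$$
I(u)-I(\chi_nu)\ge\tfrac12\|\tilde\chi_nu\|^2-\tfrac12\int(|V|+|u|^{q-2})|\tilde\chi_nu|^2-Cn^{-4/3}\ge-Cn^{-4/3} \tag{3.2}
$$
for large $n$. The last step holds because the tails of $V$ in $L^6$ and of $u$ in $L^q$ are uniformly small. The same estimate holds for $I_\infty$.

The function $w^*=\sup_{1/2\le t\le2}w_t^2$ is integrable. By (1.2), there are $Z,R_0>0$ with
$$
\int_{|x|<R_0}\rho\ge3Z,\qquad \|w^*\|_1\int_{|x|\ge R_0}\rho_-\le Z\|w_{1/2}\|_2^2 .
$$
For every $x$, the mean of $|x-y|^{-1}$ over the sphere $|y|=n$ is at most $1/n$. Hence there is $y_n$ with $|y_n|=n$ and
$$
\int_{|x|\ge R_0}\int\frac{\rho_-(x)\,w^*(x'-y_n)}{|x-x'|}\,dx'\,dx\le\frac Zn\|w_{1/2}\|_2^2 .
$$
Put $v_{n,t}=(\chi_n\Gamma(t))(\cdot-y_n)$. Since $\|w_t\|_2^2=t\|w\|_2^2$, we obtain, uniformly for $L|t|\in[\frac12,2]$,
$$
\int Vv_{n,t}^2\ge\frac{2Z-o(1)}n\|\Gamma(t)\|_2^2. \tag{3.3}
$$

Define the odd map $G(z,t)=\chi_ng(z)+v_{n,t}$. Its two terms have supports at distance $n-o(n)$. By (3.2),
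$$
I(G(z,t))\le I(g(z))+I_\infty(\Gamma(t))+\frac{\|g(z)\|_2^2\|\Gamma(t)\|_2^2}{2n}-\frac12\int Vv_{n,t}^2+o(1/n). \tag{3.4}
$$
The last three terms tend to zero uniformly. So for large $n$ we have $I\circ G\le-1$ on the boundary of $[-1,1]^{k+1}$.

Where $\|g(z)\|_2^2\ge Z$ or $L|t|\notin(\frac12,2)$, the sum of the first two terms in (3.4) is at most a constant smaller than $c_\infty$, by compactness. At the remaining points, (3.3) and (3.4) give
$$
I(G(z,t))\le c_\infty-\frac{Z}{2n}\|w_{1/2}\|_2^2+o(1/n).
$$
Thus $\max I\circ G<c_\infty$ for large $n$, and $\Phi\circ G$ satisfies (3.1) in dimension $k+1$.

**Step 3: contradiction.** By compactness of $V$, there is a closed subspace $X$ of finite codimension on which $\int Vu^2\le\frac12\|u\|^2$. For small $\tau$, we have $I>0$ on $X\cap\{\|u\|=\tau\}$ and $I>-1$ on $\{\|u\|\le\tau\}$.

Take $k>\operatorname{codim}X$ in (3.1). The set $\{z:\|g(z)\|<\tau\}$ is a bounded symmetric open neighbourhood of $0$ in $\mathbb R^k$, and $\|g\|=\tau$ on its boundary. By the Borsuk–Ulam theorem, $g(z)\in X$ at some boundary point. There $I(g(z))>0$, contradicting (3.1). ∎

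### Existence of a ground state

Let $c_*$ be the infimum of $I$ over its nonzero critical points in $H$. Proposition 3 gives $c_*<c_\infty$. A minimizing sequence $(u_n)$ is bounded by Theorem 2, so $c_*$ is finite and (2.2) applies. If $u\ne0$, then $I(u)\le c_*$ and $u$ is a ground state.

If $u=0$, then $l=0$ by (2.1), so $u_n\to0$ and $c_*=0$. By the equation and the compactness of $V$, a subsequence of $u_n/\|u_n\|$ converges strongly to some $v\ne0$ with $(-\Delta+\omega-V)v=0$. Testing the equation for $u_n$ with $v$ gives
$$
\|u_n\|^{q-1}\big(\|v\|_q^q+o(1)\big)=\|u_n\|^3\big(D(v)+o(1)\big).
$$
Hence $q=4$. In that case $I$ is a polynomial and $I''(0)$ is Fredholm. Lyapunov–Schmidt reduction identifies the critical points of $I$ near $0$, and their values, with those of a real analytic function of finitely many variables. By the Łojasiewicz gradient inequality, all critical points sufficiently near $0$ have value $0$. So $I(u_n)=0=c_*$ for large $n$, and these $u_n$ are ground states.

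### Positivity for small doping

Let $\rho_n\to0$ in $L^{6/5}$ satisfy (1.2), and let $u_n$ be corresponding ground states. It suffices to prove the assertion along a subsequence.

The actions of $u_n$ are below $c_\infty$, so $(u_n)$ is bounded by Theorem 2. The Nehari identity keeps it away from zero. By (2.1) and (2.2) for $I_\infty$, a translated subsequence converges to a critical point $v$ with $I_\infty(v)=c_\infty$. Equality in (2.1) shows that $|v|$ is also a critical point. Therefore $0$ is the lowest eigenvalue of $-\Delta+\omega+\phi_v-|v|^{q-2}$, and it is simple and isolated.

After the same translations, the forms of $-\Delta+\omega-V_n+\phi_{u_n}-|u_n|^{q-2}$ converge in norm on $H$ to the form of this operator. Their second min–max values are thus positive for large $n$. So $u_n$, an eigenfunction with eigenvalue $0$, is a first eigenfunction, and hence a multiple of a positive function. This proves Theorem 1. ∎

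## 4. Reduction of Theorem 2 to an energy estimate

Put $E(u)=\|u\|^2+D(u)+\|u\|_q^q$.

**Proposition 4.** *Let $3<q<4$ and $\delta>0$. Suppose that $u_n\in H^2(\mathbb R^3,\mathbb C)$, $E(u_n)\to\infty$, and*
$$
-\Delta u_n+\omega u_n+\phi_{u_n}u_n-|u_n|^{q-2}u_n=f_n,\qquad\|f_n\|_2\le E(u_n)^{1/2-\delta}.
$$
*Then $\liminf I_\infty(u_n)/E(u_n)>0$.*

*Proof of Theorem 2.* Suppose $\|u_n\|\to\infty$. In both cases,
$$
\|u_n\|^2-\int V_n|u_n|^2+\Big(1-\frac4q\Big)\|u_n\|_q^q=4I_n(u_n)+o(1). \tag{4.1}
$$

First let $q\ge4$. By (4.1), a weak limit $v$ of $u_n/\|u_n\|$ satisfies $\int V|v|^2\ge1$, so $v\ne0$. Divide the equation by $\|u_n\|^{q-1}$ and pass to the limit in distributions. For $q>4$ this gives $v=0$, a contradiction. For $q=4$ it gives $|v|^2v=\phi_vv$. Then $|v|/\sqrt{\phi_v}\in H^1_{\rm loc}$ takes only the values $0$ and $1$, so it is identically $1$. Thus $|v|^2=\phi_v\ge c/(1+|x|)$, contradicting $v\in L^2$.

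Now let $q<4$. We omit the index $n$ and write $E=E(u)$. In case 1, (4.1) and $I'(u)u=o(1)$ give $E\le C\|u\|^2$. So in both cases $z=\nabla I(u)$ satisfies $\|z\|\le E^{-1/2}$ for large $n$. The function $v=u-z$ solves
$$
(-\Delta+\omega)v=Vu-\phi_uu+|u|^{q-2}u\in L^2 .
$$
Hence $v\in H^2$, and $v$ solves the equation in Proposition 4 with
$$
f=Vu+(\phi_v-\phi_u)v-\phi_uz-\big(|v|^{q-2}v-|u|^{q-2}u\big).
$$
We have $\|u\|_3+\|v\|_3\le CE^{1/3}$, $\|\phi_u\|_6\le CE^{1/2}$ and $\|\phi_v-\phi_u\|_6\le C$. Since $3(q-2)\in(3,6)$, the Hölder and Sobolev inequalities give
$$
\|f\|_2\le C\big(E^{1/3}+E^{(q-3)/2}\big).
$$
Both exponents are less than $1/2$. Each of the three terms of $E$ changes by $o(E)$ when $u$ is replaced by $v$. Also $|\int V|u|^2|\le\|V\|_6\|u\|_2\|u\|_3\le CE^{5/6}$. Hence $I_\infty(v)\le o(E(v))$, contradicting Proposition 4. ∎

## 5. Proof of Proposition 4

The global Pohozaev identity is of no use here, since $\int\bar f\,x\cdot\nabla u$ is not controlled. We instead test the stress tensor with vector fields whose size is at most a small power of $E$. If the action is small, the averaged stress turns out to have large rank at most scales around many points. This forces the energy to spread out faster than the Coulomb term permits.

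The principle that the rank of a divergence-free matrix measure bounds its dimension from below is known from geometric measure theory [A, ADHR]; see [ASW] for related martingale arguments. We also use the ball construction of Jerrard and Sandier [J, S]. The versions we need are proved below.

Suppose that along a subsequence $I_\infty(u_n)\le o(E)$, where $E=E(u_n)$. We omit $n$, and constants are independent of it. We identify densities with measures.

### 5.1. Densities and parameters

Put $\mu=|u|^2$, $\phi=\phi_u$ and
$$
\nu=|\nabla u|^2+(\omega+\phi)\mu+|u|^q,\qquad N=\nu-2|u|^q,
$$
$$
\mathcal L=\tfrac12\big(|\nabla u|^2+(\omega+\phi)\mu\big)-\tfrac1q|u|^q,\qquad S=\mathcal L\,\mathrm{Id}-\operatorname{Re}(\nabla u\otimes\nabla\bar u).
$$
Then $\int\nu=E$, $S\in W^{1,1}$, and
$$
\operatorname{div}S=\tfrac12\mu\nabla\phi+\operatorname{Re}(\bar f\nabla u),\qquad N=\tfrac12\Delta\mu+\operatorname{Re}(\bar fu),\qquad\int|f|(|u|+|\nabla u|)\le CE^{1-\delta}. \tag{5.1}
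$$
In particular $\int N=o(E)$.

Let $\gamma=\frac12-\frac1q$ and $\alpha=\frac{6-q}{q-2}$. Set $j=2$ if $q\le\frac{10}3$ and $j=1$ otherwise, and put $J=4-j$. In both cases
$$
\theta:=\frac{3J\gamma-1}2>0,\qquad\theta':=\frac{(4+j)\gamma-1}2>0,\qquad4\le J+\alpha\le5. \tag{5.2}
$$
For a symmetric matrix $A$, let $\sigma(A)$ be the sum of its $j$ smallest eigenvalues. This is the minimum of $\Pi:A$ over orthogonal projections $\Pi$ of rank $j$. So $\sigma$ is concave and positively homogeneous.

Put $h_0=|\nabla u|^2-j\mathcal L$. Since $\mathcal L=\frac\gamma2\nu+\frac{1-\gamma}2N$ and $|\nabla u|^2+\phi\mu\le\frac12(\nu+N)$, there is a constant $\beta$ such that
$$
\begin{gathered}
\sigma(S)+h_0\ge0,\\
4\operatorname{tr}S-\phi\mu+3h_0=3J\mathcal L-|\nabla u|^2-\phi\mu\ge\theta\nu+\beta N,\\
\int h_0=4I_\infty(u)-\int\big((4+j)\mathcal L-|\nabla u|^2-\phi\mu\big)\le-\theta'E+o(E).
\end{gathered} \tag{5.3}
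$$

### 5.2. Random points and scales

For $k\in\mathbb Z$ put
$$
m_k(x)=2^{-k}\mu(x)\,\mu(B(x,2^k)).
$$
Then $\sum_km_k\le2\phi\mu\le2\nu$. We can therefore choose $R=2^{k_1}\in[E^{\delta/4},E^{\delta/2}]$ with
$$
\int m_{k_1+1}\le CE/\log E. \tag{5.4}
$$
Let $\mathcal K=\{k:E^{-2}\le2^k\le R\}$. Its cardinality $\Lambda$ is comparable to $\log E$.

Choose independently a point $x$ with law $\nu/E$, a uniform $k\in\mathcal K$, and a translate of the dyadic grid by a uniform vector in $[0,R)^3$. Write $\mathbb P$ and $\mathbb E$ for probability and expectation, and put $r=2^k$ and $B=B(x,r)$.

The variable $W=\Lambda m_k(x)/\nu(x)$ satisfies $\mathbb E[W\mid x]\le2$. Pass to a subsequence along which $\mathbb E[W1_{W\le L}]$ converges for each integer $L$. As in the biting lemma, a diagonal choice gives $K=K_n\to\infty$, with $K\le E$, growing so slowly that
$$
\lim_{L\to\infty}\limsup_n\mathbb E\big[W1_{L<W\le K^2}\big]=0. \tag{5.5}
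$$
Put $t_0=\log(K/20)$ and $\varepsilon=1/t_0$.

### 5.3. Isolating concentrated charge

Call a ball $B'=B(y,r')$ with $r'\le R$ *heavy* if
$$
r'\mu(B')\ge\varepsilon\qquad\text{and}\qquad\frac{\mu(B')}{r'}>K\,\frac{\mu(B(y,2R))}R .
$$
Vitali's lemma gives disjoint heavy balls $B_i$, with radii $r_i$, such that every heavy ball lies in some $5B_i$. There are finitely many, since $\mu(B_i)\ge\varepsilon/R$. By the second condition, the radii of the $B_i$ contained in any one ball of radius at most $R$ sum to at most $R/K$.

Start with the closures of the balls $5B_i$. Whenever two balls meet, replace them by a ball containing both whose radius is the sum of their radii. Between mergers, keep the centres fixed and let the radii grow proportionally to $\exp t$, for $0\le t\le t_0$.

At time $t$, each ball has radius $5\exp(t)\sum r_i$, where the sum is over its ancestors. So a radius that is at most $R$ is in fact at most $R/4$. The initial radii are at most $R/4$, and a merger at most doubles the largest radius. Hence all radii remain at most $R/4$.

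Let $b(x)$ be the radius of the ball containing $x$, with $b(x)=0$ if there is none. Write $x\sim y$ if $x$ and $y$ lie in the same ball. The annuli swept out during the growth are disjoint. Also,
$$
\int_0^{t_0}b(x)1_{x\not\sim y}\,dt\le|x-y|,
$$
because the distance from $x$ to the complement of its ball grows at rate $b(x)$ and does not decrease at mergers. Averaging in $t$, we find a time at which the disjoint balls $\Omega$, with radii $r_\Omega$, satisfy
$$
\sum_\Omega r_\Omega\int_{\partial\Omega}\nu+\iint_{x\not\sim y}\frac{b(x)\mu(x)\mu(y)}{|x-y|^2}\le2\varepsilon E. \tag{5.6}
$$
Fix this time and let $U$ be the union of the balls $\Omega$.

Each $\Omega$ contains a heavy ball, so $\phi\ge\varepsilon/(2r_\Omega^2)$ on $\partial\Omega$. Hence $|\nabla\mu|\le C\varepsilon^{-1/2}r_\Omega\nu$ there. By (5.6) and (5.1),
$$
\int_{\partial U}|\nabla\mu|=o(E),\qquad\int_UN=o(E). \tag{5.7}
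$$

Call $k$ *active at $x$* if $2^k\mu(B(x,2^k))\ge\varepsilon$ and $2^k>8b(x)$. Let $a_k(x)$ be the indicator of this condition. It is nondecreasing in $k$, and it vanishes for $k\le\min\mathcal K$ because $\int\mu\le E/\omega$.

Define the measure $\mathbb Q=a_k(x)W\,\mathbb P$, which has mass at most $2$. If $k\in\mathcal K$ is active at $x$, then $B(x,2^k)$ is not heavy, since otherwise $b(x)\ge2^k$. Hence $m_k(x)\le2Km_{k_1+1}(x)$. So $a_kW>K^2$ implies $\Lambda m_{k_1+1}(x)/\nu(x)>K/2$. This last event depends only on $x$, and it has probability $O(1/K)$ by (5.4). Thus $\mathbb Q(W>K^2)=O(1/K)$. Together with (5.5), this gives, for all events $A$,
$$
\mathbb Q(A)\le L\,\mathbb P(A)+\epsilon_{L,n},\qquad\text{where }\lim_{L\to\infty}\limsup_n\epsilon_{L,n}=0. \tag{5.8}
$$

### 5.4. The stress below a given scale

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. We also regard it as a radial function on $\mathbb R^3$. Put $\eta(z)=\chi(z)-\chi(2z)$ and
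$$
M_k(x)=a_k(x)\mu(x)\int\eta(z/2^k)\frac{z\otimes z}{|z|^3}\mu(x+z)\,dz,
$$
$$
M=\sum_kM_k,\qquad T_k=S1_{U^c}-\frac14\sum_{l\le k}M_l .
$$
Then $M_k\ge0$ and $\operatorname{tr}M\le\phi\mu$. We claim that
$$
\iint\Big|1_{x\not\sim y}-\sum_ka_k(x)\,\eta\Big(\frac{y-x}{2^k}\Big)\Big|\frac{\mu(x)\mu(y)}{|x-y|}=o(E). \tag{5.9}
$$
Active scales involve only pairs $x\not\sim y$, and $\sum_k\eta(z/2^k)=1$. So it suffices to estimate the contribution of the inactive scales to such pairs.

Scales with $2^k\le8b(x)$ contribute $O(\varepsilon E)$ by (5.6). The quantity $2^k\mu(B(x,2^k))$ at least doubles when $k$ increases by one. Therefore the sum of $m_k(x)$ over the scales where this quantity is below $\varepsilon$ is at most $C\sqrt\varepsilon\,\mu(x)\sqrt{\mathcal M\mu(x)}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Its integral is at most $C\sqrt\varepsilon\int|u|^3\le C\sqrt\varepsilon E$. This proves (5.9).

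For a smooth vector field $X$ with $|DX|\le C$, put
$$
k_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}\,\mu(x)\mu(y).
$$
On each $\Omega$, multiply the first identity in (5.1) by $X$ minus its value at the centre. Integrate by parts and symmetrize the Coulomb interaction within $\Omega$. The boundary terms and the forces from outside $\Omega$ are controlled by (5.6). The terms containing $f$ total $O(RE^{1-\delta})$. Thus
$$
\int_US:DX=\frac14\iint_{x\sim y}k_X+o(E). \tag{5.10}
$$
If also $|X|\le R$, the same calculation on $\mathbb R^3$ gives $\int S:DX=\frac14\iint k_X+o(E)$. Subtract (5.10) and use (5.9). For $k\in\mathcal K$ and fields with $|X|\le2^k$, $|DX|\le1$, $|D^2X|\le2^{-k}$, we obtain
$$
\Big|\int T_k:DX\Big|\le o(E)+C\sum_l2^{-|k-l|}\int m_l, \tag{5.11}
$$
uniformly in $k$ and $X$. Here we used Taylor's formula at scales $l\le k$ and the bound on $|X|$ at scales $l>k$.

Taking $X(x)=x$ in (5.10) and using (5.9) gives
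$$
\int_U(4\operatorname{tr}S-\phi\mu+\operatorname{tr}M)=o(E).
$$
Define $h=h_0$ on $U^c$ and $h=\frac13(\theta\nu+\operatorname{tr}M)$ on $U$. The last identity, (5.3) and (5.7) show that $\int_Uh\le\int_Uh_0+o(E)$. With $N^\circ=N1_{U^c}$, we therefore have $|h|\le C\nu$ and
$$
\sigma(S1_{U^c})+h\ge0,\qquad4\operatorname{tr}T_k+3h\ge\theta\nu+\beta N^\circ,\qquad\int h\le-\theta'E+o(E). \tag{5.12}
$$

### 5.5. Behaviour at a typical scale

For random quantities, $o(1)$ now means convergence to zero in probability. We write $Y\lesssim Y'$ if $Y/Y'$ is bounded in probability as $n\to\infty$, and $Y\asymp Y'$ if this holds in both directions. By (5.8), such statements for $\mathbb P$ also hold for $\mathbb Q$.

For a family $g=(g_k)$ of densities, let $Q$ be the grid cube of side $r=2^k$ containing $x$, and put
$$
\bar g=\bar g_k(x)=\frac1{\nu(Q)}\int_Qg_k,\qquad\langle g,\psi\rangle=\frac1{\nu(B)}\int g_k(y)\,\psi\Big(\frac{y-x}r\Big)dy,\qquad s=\frac{\mu(B)}{r^2\nu(B)}.
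$$
A single density is regarded as a constant family. Call $g$ *admissible* if $|g_k|\le C\nu$ and $\sum_k|g_{k+1}-g_k|\le C\nu$. The families $T$ and $N^\circ$ are admissible.

For finite positive measures $\lambda,\lambda'$ and any $t>0$,
$$
\int_{B(y,t)}\frac{d\lambda(x)}{\lambda(B(x,t/2))}\le C,\qquad\int\frac{\lambda'(B(x,t))}{\lambda(B(x,t/2))}\,d\lambda(x)\le C\lambda'(\mathbb R^3). \tag{5.13}
$$
For the first inequality, cover $B(y,t)$ by boundedly many sets of diameter less than $t/2$. The second follows by Fubini's theorem. In particular $\langle\nu,\chi\rangle\asymp1$.

**Lemma 5.** *Let $\psi$ be a fixed smooth function vanishing outside the unit ball. Then:*

*(a) $\langle g,\psi\rangle=\bar g\,\langle\nu,\psi\rangle+o(1)$ for every admissible $g$;*

*(b) $\bar T\langle\nu,\nabla\psi\rangle=o(1)$;*

*(c) $|\langle N,\chi\rangle|+|\langle N^\circ,\chi\rangle|\le C\sqrt s+o(1)$.*

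*Proof.* (a) Fix an integer $L\ge1$, and discard the $k$ within distance $L$ of the ends of $\mathcal K$. Let $G_k=g_k/\nu$. Let $P_l$ be conditional expectation, with respect to $\nu/E$, on grid cubes of side $2^l$. For $i=k-L$ and $i=k$, orthogonality in $L^2(\nu/E)$ gives
$$
\|P_iG_k-P_{k+L}G_k\|_2^2\le\|P_{k-L}G_k\|_2^2-\|P_{k+L}G_k\|_2^2 .
$$
Sum over $k$. By admissibility, replacing $P_{k\pm L}G_k$ by $P_{k\pm L}G_{k\pm L}$ on the right costs $O(L)$, and the resulting sum telescopes. The average over $k$ is therefore $O(L/\Lambda)$.

In $\langle g,\psi\rangle$, replacing $G_k$ by $P_{k-L}G_k$ costs at most $C2^{-L}\nu(B(x,2r))/\nu(B)$. By (5.13), this has mean $O(2^{-L})$. Replacing it next by $P_{k+L}G_k$ costs $o(1)$ in mean, by (5.13) and the preceding estimate.

With probability $1-O(2^{-L})$, the ball $B$ lies in a single grid cube of side $2^{k+L}$. On $B$, the function $P_{k+L}G_k$ is then a constant equal to $\bar g+o(1)$. Let $n\to\infty$ and then $L\to\infty$.

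(b) For each $k$, choose measurable unit vectors $\xi(x)$ in the direction of $\langle T,\nabla\psi\rangle$, and put
$$
X(y)=r\int\xi(x)\,\psi\Big(\frac{y-x}r\Big)\frac{\nu(x)\,dx}{\nu(B(x,r))}.
$$
By (5.13), a fixed multiple of $X$ is allowed in (5.11). Moreover $\int T_k:DX=\int|\langle T,\nabla\psi\rangle|\,\nu$. Averaging (5.11) over $k$ gives $\mathbb E|\langle T,\nabla\psi\rangle|\to0$. Now apply (a).

(c) Use the formula for $N$ in (5.1), and integrate by parts on $\mathbb R^3$ or on $U^c$. The interior term is at most $Cr^{-1}\int_B|\nabla\mu|\le C\sqrt s\,\nu(B)$. The other terms are bounded by $\lambda'(B)$, where $\lambda'$ is the sum of $|f||u|\,dx$ and the surface measure with density $|\nabla\mu|$ on $\partial U$. This measure has mass $o(E)$, so (5.13) completes the proof. ∎

### 5.6. A lower bound at most scales

At the smallest scale, (5.12) gives $\sigma(\bar T)+\bar h\ge0$. We show that subtracting the Coulomb stresses $M_k$ asymptotically preserves this inequality.

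**Lemma 6.** *Under $\mathbb P$, we have $\sigma(\bar T)+\bar h\ge-o(1)$.*

*Proof.* Define smooth nonnegative functions, vanishing outside the unit ball, by
$$
\psi_0(z)=\int_{|z|}^\infty\frac{-\chi'(t)}t\,dt,\qquad\psi_1(z)=\int_{|z|}^\infty\frac{\eta(t)}{t^2}\,dt.
$$
For a unit vector $\xi$, let $\Psi_\xi=\xi\cdot\nabla\big((\xi\cdot z)\psi_1\big)$. Integration by parts in the definition of $\psi_1$ gives
$$
\eta(z)\frac{|z|^2-(\xi\cdot z)^2}{|z|^3}=\psi_0(z)-2\psi_0(2z)+\Psi_\xi(z).
$$
Put
$$
d_k(x)=\frac{a_k(x)\mu(x)}{4r}\int\psi_0\Big(\frac{y-x}r\Big)\mu(y)\,dy,\qquad\zeta=\frac1{\mu(B)}\Big|\int\Psi_\xi\Big(\frac{y-x}r\Big)\mu(y)\,dy\Big|.
$$
Then $0\le d_k\le Cm_k$ and $\zeta\le C$. Since $a_{k-1}\le a_k$, the identity above implies
$$
\tfrac14\big(\operatorname{tr}M_k-\xi\cdot M_k\xi\big)\le d_k-d_{k-1}+a_km_k\zeta. \tag{5.14}
$$

On each grid cube, take $\xi$ to be an eigenvector for the largest eigenvalue of $\bar T_k$. Choose a projection $\Pi$ of rank $j$ with $\Pi\xi=0$ and $\Pi:\bar T_k=\sigma(\bar T_k)$. Define the negative part
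$$
F_k=\big(\sigma(\bar T_k)+\bar h_k+\bar d_k\big)_- .
$$
We have $\Pi:M_k\le\operatorname{tr}M_k-\xi\cdot M_k\xi$, and $\Pi:\bar T_{k-1}\ge\sigma(\bar T_{k-1})$ on each child of the cube. So (5.14) gives, for every grid,
$$
\int F_k\,\nu\le\int F_{k-1}\,\nu+\int_{\{F_k>0\}}a_km_k\zeta .
$$
By (5.12) and concavity, $F_k=0$ for $k=\min\mathcal K$. Summing over scales and averaging over grids yields
$$
\mathbb EF_k\le\int_{\{F_k>0\}}\zeta\,d\mathbb Q .
$$
Since $\mathbb E\bar d\le C/\Lambda$, it remains to prove that $\zeta1_{\{F_k>0\}}\to0$ in $\mathbb Q$-measure. For the rest of this proof, $o(1)$, $\lesssim$ and $\asymp$ refer to $\mathbb Q$.

We first compare $\mu$ with $\nu$ on $B$. Let
$$
\phi_k(x)=\int\frac{\mu(y)\,dy}{\max(|x-y|,2^k)},\qquad g_k=\phi_k\mu .
$$
We have $0\le g_k\le\nu$ and $g_k-g_{k+1}\ge m_k/2$. So $g$ is admissible, and for $\tau,\tau'>0$,
$$
\mathbb Q\big(g_k(x)\le\tau\nu(x)\big)\le2\tau,\qquad\mathbb P\big(g_k(x)>\tau\nu(x),\ \bar g\le\tau'\big)\le\tau'/\tau .
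$$
The first bound follows by telescoping in $k$, and the second by Markov's inequality on each cube. With (5.8), they give $g_k(x)\asymp\nu(x)$ and $\bar g\asymp1$. In particular $\phi_k(x)\asymp\phi(x)$.

Next,
$$
\mu(x)\sup_{y\in B}|\phi_k(y)-\phi_k(x)|\le C\sum_{l\ge k}2^{k-l}m_l(x).
$$
After division by $\nu(x)$, the right side has $\mathbb P$-mean $O(1/\Lambda)$. Thus $\phi_k(y)=(1+o(1))\phi_k(x)$ uniformly on $B$. Lemma 5(a) now gives
$$
\phi_k(x)\langle\mu,\psi\rangle=\bar g\,\langle\nu,\psi\rangle+o(1).
$$
Taking $\psi=\chi$ and using $g_k\le\nu$, we obtain $\phi_k(x)\mu(B)\asymp\nu(B)$. Taking $\psi=\partial_l(z_i\psi_1)$ as well, we conclude that
$$
s\asymp\frac1{r^2\phi(x)},\qquad\zeta\lesssim\sum_{i=1}^3\big|\xi\cdot\langle\nu,\nabla(z_i\psi_1)\rangle\big|+o(1). \tag{5.15}
$$

Under $\mathbb P$, the scale $k$ is uniform and independent of $x$. So $|\log(r^2\phi(x))|\to\infty$ in $\mathbb P$-measure, and hence in $\mathbb Q$-measure. There are two cases.

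* On $\{r^2\phi(x)\le1\}$ we have $s\to\infty$. Integration by parts gives $\zeta\le Cr\int_B|\nabla\mu|/\mu(B)\le Cs^{-1/2}=o(1)$.

* On $\{r^2\phi(x)>1,\ F_k>0\}$ we have $s\to0$, so $\overline{N^\circ}=o(1)$ by Lemma 5(a) and (c). Also $\bar h<-\sigma(\bar T)$, because $\bar d\ge0$. By (5.12),
$$
3J\lambda_{\max}(\bar T)\ge4\operatorname{tr}\bar T-3\sigma(\bar T)\ge\theta-o(1).
$$
Lemma 5(b) then gives $\xi\cdot\langle\nu,\nabla(z_i\psi_1)\rangle=o(1)$. So $\zeta=o(1)$ by (5.15). ∎

### 5.7. Conclusion

We return to $\mathbb P$ and derive incompatible upper and lower bounds for $\nu(B)$.

**Upper bound.** Let $\mathcal A$ be the event that $\bar h_l(x)\le-\theta'/2$ for all $l\in\mathcal K$. It depends only on $x$ and the grid. For each grid, its complement is a disjoint union of cubes on which the average of $h$ exceeds $-\theta'/2$. Hence (5.12) gives
$$
-\theta'+o(1)\ge-\theta'/2-C\,\mathbb P(\mathcal A),
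$$
so $\liminf\mathbb P(\mathcal A)>0$.

On $\mathcal A$, Lemma 6 gives $\sigma(\bar T)\ge\theta'/2-o(1)$. Thus the $J=4-j$ largest eigenvalues of $\bar T$ are at least $\theta'/4-o(1)$. Let $\Pi$ now be the projection onto the span of $J$ corresponding orthonormal eigenvectors. By Lemma 5(b), $\Pi\langle\nu,\nabla\psi\rangle=o(1)$ on $\mathcal A$.

Since $\chi$ is radially nonincreasing,
$$
\frac d{dt}\big(t^J\chi(tz)\big)\le t^{J-1}\operatorname{div}_z\big(\chi(tz)\,\Pi z\big).
$$
Integrating over $1\le t\le2$ gives
$$
2^J\chi(2z)-\chi(z)\le\operatorname{div}\big(\psi_2(z)\,\Pi z\big),\qquad\psi_2(z)=\int_1^2t^{J-1}\chi(tz)\,dt .
$$
Put $Y_k=\int\chi((y-x)/2^k)\,\nu(y)\,dy$. Using the test functions $z_i\psi_2$ and $Y_k\asymp\nu(B)$, we obtain $2^JY_{k-1}\le(1+o(1))Y_k$ on $\mathcal A$.

We always have $Y_{k-1}\le Y_k$. So the variable $1_{\mathcal A}\log^+(2^JY_{k-1}/Y_k)$ is bounded, and it tends to zero in mean. Its sum over $k\in\mathcal K$ is therefore $o(\log E)$ in probability. Multiplying the inequalities over scales gives
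$$
\nu(B)\le E^{o(1)}(r/R)^J\,\nu(B(x,R))\qquad\text{on }\mathcal A. \tag{5.16}
$$

**Lower bound.** By (5.13), the measure
$$
d\lambda'(y)=\frac{\nu(B(y,2R))}{\mu(B(y,2R))}\,\mu(y)\,dy
$$
has mass at most $CE$. A second use of (5.13) gives $\lambda'(B)\lesssim\nu(B)$. For $y\in B$ we have $B(x,R)\subset B(y,2R)\subset B(x,3R)$ and $\phi(y)\ge\mu(B(x,3R))/(4R)$. Consequently
$$
\frac{\mu(B)}{\nu(B)}\lesssim\frac{\mu(B(x,3R))}{\nu(B(x,R))},\qquad\frac{\mu(B)}{\nu(B)}\le\frac{4R}{\mu(B(x,3R))}.
$$
Multiply these bounds, and recall that $\omega\mu\le\nu$. We find
$$
s\lesssim(\ell/r)^2,\qquad\text{where }\ell=\ell(x):=\min\Big\{1,\Big(\frac R{\nu(B(x,R))}\Big)^{1/4}\Big\}\in[E^{-1/4},1].
$$

Let $\tau=\delta/50$ and
$$
\mathcal A'=\mathcal A\cap\{E^\tau\ell\le r\le E^{2\tau}\ell\}.
$$
For every $x$, the added condition holds for at least a fixed positive proportion of the scales in $\mathcal K$. So $\liminf\mathbb P(\mathcal A')>0$.

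On $\mathcal A'$ we have $s=o(1)$. Lemma 5(c) gives $\langle|u|^q,\chi\rangle=\frac12\langle\nu-N,\chi\rangle\asymp1$ there. By the Sobolev inequality on $B$,
$$
\nu(B)\lesssim\int_B|u|^q\le Cr^{3-q/2}\big((1+s)\nu(B)\big)^{q/2}.
$$
Hence $r^{-\alpha}\lesssim\nu(B)$ on $\mathcal A'$.

Combine this with (5.16), the bound $\nu(B(x,R))\le R\ell^{-4}$, and (5.2). On $\mathcal A'$,
$$
E^{\delta/4}\le R^{J-1}\le E^{o(1)}r^{J+\alpha}\ell^{-4}\le E^{10\tau+o(1)}\ell^{J+\alpha-4}\le E^{\delta/5+o(1)} .
$$
This is impossible on an event whose probability stays positive. Proposition 4 follows, and with it Theorems 2 and 1. ∎
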